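# Sharp conditions for the delayed feedback stabilization of self-mobile cavity solitons in a laser with a saturable absorber

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity solitons in a broad-area laser with a saturable absorber can start to move spontaneously, and simulations have shown that delayed optical feedback can stop them. We determine analytically when this is possible. For one-dimensional solitons near the onset of bistability, we prove that two explicit scalar equations decide stability for feedback of any strength, phase and delay. At a generic phase, a soliton with drift rate $\sigma$ and amplitude relaxation rate $\Gamma$ can be stabilized with delay $\tau$ precisely when $\sigma\tau<2$ and $3\sigma<\Gamma$. Nearly in-phase feedback, combined with a reduction of the pump, stabilizes these solitons for arbitrary carrier lifetimes. We also obtain the stabilization domain in closed form near any nondegenerate drift bifurcation of an otherwise stable soliton, in one or two dimensions. In all cases the stability established is nonlinear and exponential.

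## I. Introduction

Cavity solitons (CSs) are self-confined spots of light in the transverse plane of a nonlinear resonator [1]. Lasers with a saturable absorber support them without a holding beam [2–4]. In these devices the finite response time of the carriers can destabilize a resting CS and set it in motion. This drift bifurcation has been studied both numerically and analytically [2,5,6].

Delayed feedback was first investigated as a cause of drift [7–9]. For the laser with a saturable absorber, Puzyrev et al. [10] expressed the drift and phase thresholds through adjoint neutral modes and found the modulational threshold for instantaneous carriers. Schelte et al. [11] mapped further bifurcations numerically. Schemmelmann et al. [12] showed that feedback can also suppress an intrinsic drift, and charted the stabilization domains by one-dimensional simulations. The threshold formulas in these works locate individual bifurcations but do not establish stability. To our knowledge, no sufficient condition for stabilization has been proved, and its limits are not known.

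In this paper we derive conditions that are necessary and sufficient, up to arbitrarily thin margins around the boundaries. Theorem 1 concerns small-amplitude CSs and needs no spectral assumption. Its two corollaries give a closed-form stabilization window and a recipe that works for any carrier lifetimes. Theorem 2 concerns CSs of any amplitude in one or two dimensions, close to a drift bifurcation of the type found numerically in Ref. [12].

Several ingredients are known. Dissipative pulses have been constructed from the nonlinear Schrödinger (NLS) soliton in Ref. [13], and their stability without delay or carriers was analyzed in Ref. [14]. The drift rate found below is the counterpart of the soliton self-frequency shift [15]. Lemma 3 is a classical stability chart [16], and bounds like $\sigma\tau<2$ are familiar from Pyragas control in low-dimensional systems [17]. Lemma 2 adapts the theory of large-delay spectra [18]. The passage from resolvent bounds to nonlinear stability follows the approach used for the Lugiato–Lefever equation in Ref. [19].

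## II. Model system

We use the model of Ref. [12] for the field $E$ and the carrier densities $N$ and $n$, with $x\in\mathbb R^m$ and $m=1,2$:

$$
\begin{aligned}
\partial_tE&=\big[(1-i\alpha)N+(1-i\beta)n-1+(d+i)\nabla^2\big]E+\eta e^{i\varphi}E(t-\tau),\\
\partial_tN&=b_1\big[\mu-N(1+|E|^2)\big],\\
\partial_tn&=b_2\big[-\gamma-n(1+s|E|^2)\big].
\end{aligned}\tag{1}
$$

Here $\alpha,\beta$ are the linewidth enhancement factors, $b_{1,2}>0$ the carrier relaxation rates, $\mu$ the pump, $\gamma$ the absorption, $s$ the saturation parameter and $d\ge0$ the diffusion. The feedback has strength $\eta\ge0$, phase $\varphi$ and delay $\tau>0$. The lasing threshold is $\mu_{\rm th}=1+\gamma$.

*Solution structure.* A stationary CS has the form $E=A(x)e^{-i\omega t}$. With $I=|A|^2$ and the effective phase $\theta=\varphi+\omega\tau$ [10], it satisfies

$$
(d+i)\nabla^2A+G(I)A=0,\qquad
G(I)=\frac{(1-i\alpha)\mu}{1+I}-\frac{(1-i\beta)\gamma}{1+sI}-1+i\omega+\eta e^{i\theta}.\tag{2}
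$$

Thus $A$ is also a CS of the feedback-free laser with loss $1-\eta\cos\theta$, which we call the *parent* CS. We use $\theta$ as a parameter, since any value is realized by $\varphi=\theta-\omega\tau$.

*Stability.* We work in the frame rotating with frequency $\omega$, with $U=(\operatorname{Re}E,\operatorname{Im}E,N-\mu,n+\gamma)\in H^m(\mathbb R^m)$. Linearization gives

$$
\Delta(\lambda)=\lambda-L+\eta\zeta B,\qquad \zeta=1-e^{-\lambda\tau}.\tag{3}
$$

Here $L$ is the linearization at the parent CS, and $B$ rotates the field by $\theta$ and annihilates the carrier components. For $\operatorname{Re}\lambda\ge0$ we have $|\zeta|\le2$. The function $g(p)=(1-e^{-p})/p$ satisfies $g(0)=1$ and $|g|\le1$ for $\operatorname{Re}p\ge0$.

A CS is called *unstable* if $\Delta(\lambda)$ has no bounded inverse for some $\lambda$ with $\operatorname{Re}\lambda>0$. It is called *stable* if every solution of (1) with history sufficiently close to it in $C([-\tau,0];H^m)$ stays close and converges exponentially to a translated and phase-shifted copy of it.

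**Lemma 1.** *Suppose that $\Delta^{-1}$ is bounded on $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\ge c\}$ for every $c>0$ and has a simple pole at $0$. Suppose also that $\ker\Delta(0)$ is spanned by the translation and phase modes. Then the CS is stable.*

*Proof.* The linearized equation generates a semigroup on the Hilbert space $H^m\times L^2(-\tau,0;H^m)$. Its resolvent is composed of $\Delta^{-1}$ and operators that are uniformly bounded for $\operatorname{Re}\lambda\ge0$ [20]. On the spectral complement of the symmetry modes, the resolvent is therefore bounded in the right half-plane. By the Gearhart–Prüss theorem [21], such a bound implies exponential decay in a Hilbert space. The decay then also holds in the supremum norm of histories.

Choose $t_0$ so that the decaying part of the linear evolution has norm at most $1/4$ at time $t_0$. Since $H^m$ is an algebra, the time-$t_0$ map of (1) is smooth near the CS. A perturbation of size $\varrho$ is mapped to an $O(\varrho)$ vector tangent to the symmetry orbit, plus a remainder of size at most $\varrho/4+O(\varrho^2)$. For small $\varrho$, the solution is thus within $\varrho/2$ of a copy of the CS displaced by $O(\varrho)$. The symmetries are isometries commuting with the flow, so the step can be iterated, and the displacements are summable. ∎

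## III. Cavity solitons near the onset of bistability

In Secs. III–V we take $m=1$ and, as in the feedback simulations of Ref. [12], $d=0$. We fix $\gamma,b_1,b_2,\ell_0>0$ and assume

$$
\alpha>\beta,\qquad \kappa=(\alpha-\beta)\Big(\frac{\beta}{b_2}-\frac{\alpha}{b_1}\Big)>0 .
$$

The first condition makes the medium self-focusing, and the second will make the CS self-mobile. For small $\varepsilon>0$ we set

$$
\mu=\mu_{\rm th}-\varepsilon^2\ell_0,\quad s\gamma=\mu_{\rm th}+\varepsilon,\quad
h=\frac{\eta}{\varepsilon^2},\quad u=h\cos\theta,\quad \ell=\ell_0-u,\quad T=\varepsilon^2\tau .\tag{4}
$$

*Existence.* Let $h\le\ell_0$, $s_0=\mu_{\rm th}/\gamma$ and $\rho=2/[\mu_{\rm th}(\alpha-\beta)]$. We substitute

$$
A=\sqrt{\varepsilon\rho}\,\psi(\xi),\qquad \xi=\sqrt\varepsilon\,x,\qquad \omega=\alpha\mu-\beta\gamma-\eta\sin\theta-\varepsilon a^2
$$

into (2) and obtain

$$
i(\psi''-a^2\psi+2|\psi|^2\psi)+\varepsilon\big[-\ell+\rho|\psi|^2-s_0\rho^2|\psi|^4+i\,j(|\psi|^2)+O(\varepsilon|\psi|^2)\big]\psi=0.\tag{5}
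$$

Here $j$ is a real polynomial with $j(0)=0$. The feedback enters (5) only through $\ell$.

At $\varepsilon=0$ the solution is $Q=a\operatorname{sech}a\xi$. Identify $\mathbb C$ with $\mathbb R^2$ and let $J$ be the matrix of multiplication by $i$. The linearization at $Q$ is

$$
H=-J\mathcal L,\quad \mathcal L=\operatorname{diag}(L_+,L_-),\quad L_+=-\partial^2+a^2-6Q^2,\quad L_-=-\partial^2+a^2-2Q^2 .
$$

Consider $H:H^3\to H^1$ on even functions with weight $\cosh(a\xi/2)$. Its kernel is spanned by $(0,Q)$, and its range is the orthogonal complement of $(Q,0)$. Under the constraint $\langle\operatorname{Im}\psi,Q\rangle=0$, the implicit function theorem solves the projection of (5) on this range. The solution $\psi=Q+O(\varepsilon)$ is smooth in $(a,\ell,\varepsilon)$.

The remaining scalar equation vanishes at $\varepsilon=0$. We divide it by $\varepsilon$ and use $\int Q^2=2a$, $\int Q^4=4a^3/3$ and $\int Q^6=16a^5/15$. This gives

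$$
\ell=\tfrac23P-\tfrac8{15}s_0P^2+O(\varepsilon),\qquad P=\rho a^2 .
$$

Below the fold $\ell_F=5/(24s_0)$ the upper root is simple. Hence there is a branch of CSs, smooth in $\ell$, whose peak intensity is $\varepsilon P$ to leading order, where

$$
P=\frac{5(1+R)}{8s_0},\qquad R=\sqrt{1-\ell/\ell_F}.
$$

From now on we fix a small $\nu>0$ and consider this branch for $\ell\le\ell_F-\nu$. Define

$$
\sigma=\tfrac8{15}\mu_{\rm th}^2\kappa P^2,\qquad \Gamma=\tfrac83PR,\qquad K=\frac{4P}{3\rho}\,\frac{h\sin\theta}{\varepsilon}.\tag{6}
$$

Along the branch, $\partial_\ell a^2=-4a^2/\Gamma+O(\varepsilon)$.

*Spectrum of the NLS soliton.* The essential spectrum of $H$ is $\pm i[a^2,\infty)$. Its generalized kernel is four-dimensional [22], and it has no nonzero eigenvalues, embedded or not.

The last fact follows from the identity $S^2L_+L_-=(a^2-\partial^2)^2S^2$, where $S=Q\partial Q^{-1}$ [23]. Indeed, if $He=\lambda e$, then $S^2e_2$ is a square-integrable eigenfunction of a constant-coefficient operator, so it vanishes. Therefore $e_2\in\operatorname{span}\{Q,\xi Q\}$ and $\lambda^2e_2=-L_+L_-e_2=0$, which forces $\lambda=0$.

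The generalized kernel consists of two chains with $Hv_1=v_0$ and $Hv_0=0$. The left null vectors $v^\dagger$ below are normalized by $\langle v^\dagger,v_1\rangle=1$.

| Parity | $v_0$ | $v_1$ | $v^\dagger$ |
|---|---|---|---|
| odd | $(Q',0)$ | $(0,-\xi Q/2)$ | $(0,2Q'/a)$ |
| even | $(0,Q)$ | $(\partial Q/\partial a^2,0)$ | $(2aQ,0)$ |

## IV. Delay-induced instabilities of cavity solitons

*Instability of the background.* Far from a CS, field perturbations $e^{ikx+\lambda t}$ obey

$$
\lambda+\mu_{\rm th}-\mu+i(k^2+\alpha\mu-\beta\gamma)=\eta e^{i\varphi-\lambda\tau}.
$$

If $h>\ell_0$, the equation $\lambda_r+\mu_{\rm th}-\mu=\eta e^{-\lambda_r\tau}$ has a root $\lambda_r>0$. Choose $\lambda_i\le\beta\gamma-\alpha\mu$ with $\lambda_i\tau\equiv\varphi\pmod{2\pi}$. Then $\lambda_r+i\lambda_i$ solves the dispersion relation for a real $k$. Wide wave packets placed far from the CS show that every CS is unstable. It is therefore enough to consider $h\le\ell_0$.

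*Linear stability analysis.* For $\operatorname{Re}\lambda\ge0$ the carrier equations are boundedly solvable. Eliminating them and writing $\lambda=\varepsilon\tilde\lambda$, we reduce (3) to the following operator on $H^1(\mathbb R;\mathbb C^2)$:

$$
\mathcal T=\tilde\lambda+\varepsilon h\zeta e^{\theta J}-M-\mathcal N .\tag{7}
$$

Here $M$ is the linearization of (5) at $\psi$, and $\mathcal N$ accounts for the carrier lag:

$$
\mathcal Ne=2\rho\lambda\left[\frac{(1-\alpha J)\mu}{(1+I)^2(\lambda+b_1(1+I))}-\frac{(1-\beta J)s\gamma}{(1+sI)^2(\lambda+b_2(1+sI))}\right]\psi\,(\psi\cdot e).
$$

Call a matrix function *localized* if it and its derivative are bounded by $Ce^{-a|\xi|}$. Throughout, constants are independent of $\varepsilon,\eta,\theta,\tau$. Then $M=H-\varepsilon\ell+\varepsilon W_0$ with $W_0$ localized, and $\mathcal N$ is localized uniformly in $\operatorname{Re}\lambda\ge0$. For bounded $\tilde\lambda$,

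$$
\mathcal Ne=2\varepsilon\tilde\lambda\,[r_0+rJ+O(\varepsilon)]\,\psi(\psi\cdot e),\qquad r=\rho\mu_{\rm th}\Big(\frac\beta{b_2}-\frac\alpha{b_1}\Big),\tag{8}
$$

where $r_0$ is a real constant.

*High frequencies.* In this paragraph and the next we assume $h\le\ell_0-\nu$. For $\operatorname{Re}\lambda\ge0$ this gives

$$
\operatorname{Re}(\ell+h\zeta e^{\pm i\theta})\ge\ell+h\cos\theta-h\ge\nu .\tag{9}
$$

Write $\mathcal T=\mathcal T_0-\Theta W\Theta$, where $\Theta=\operatorname{sech}(a\xi/2)$, the matrix $W$ and its derivative are bounded, and

$$
\mathcal T_0=\tilde\lambda+\varepsilon(\ell+h\zeta e^{\theta J})-J(\partial^2-a^2).
$$

On the eigenspaces $J=\pm i$ the operator $\mathcal T_0$ is a scalar Fourier multiplier, so (9) yields $\|\mathcal T_0^{-1}\|\le1/(\varepsilon\nu)$.

Up to a factor $\pm i$, the kernel of $\mathcal T_0^{-1}$ is $e^{-k|\xi-\xi'|}/(2k)$ with $\operatorname{Re}k>0$ and $|k|^2=|\tilde\lambda|+O(1)$. Hence $\|\Theta\mathcal T_0^{-1}\Theta\|=O(|\tilde\lambda|^{-1/2})$ in $L^2$. The same holds in $H^1$, because $\mathcal T_0$ commutes with $\partial$ and $|\Theta'|\le C\Theta$. The formula

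$$
\mathcal T^{-1}=\mathcal T_0^{-1}+\mathcal T_0^{-1}\Theta W(1-\Theta\mathcal T_0^{-1}\Theta W)^{-1}\Theta\mathcal T_0^{-1}
$$

now bounds $\mathcal T^{-1}$ uniformly in $|\tilde\lambda|\ge C_0$, with $C_0$ independent of $\varepsilon$.

*Intermediate frequencies.* We claim that $\|\mathcal T^{-1}\|\le C/\varepsilon$ for $a^2/4\le|\tilde\lambda|\le C_0$ and small $\varepsilon$. The operator $\mathcal T$ is a relatively compact perturbation of $\mathcal T_0$ and has index zero, so an a priori estimate suffices.

If the estimate fails, there is a sequence with $\varepsilon\to0$, convergent $a$ and $\tilde\lambda$, and

$$
\|e'\|^2+a^2\|e\|^2=1,\qquad \|\mathcal Te\|_{H^1}=o(\varepsilon).
$$

The functions $e$ are bounded in $H^3$. Any weak limit solves $He=\tilde\lambda e$ with $\tilde\lambda\ne0$, and hence vanishes. Thus $e\to0$ in $H^2_{\rm loc}$, and every quadratic expression in $e$ with a localized coefficient tends to zero.

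Since $\operatorname{Re}\langle He,\mathcal Le\rangle=0$, relations (8) and (9) give

$$
o(\varepsilon)=\operatorname{Re}\langle\mathcal Te,\mathcal Le\rangle\ge(1+o(1))\operatorname{Re}\tilde\lambda+\varepsilon(\nu-o(1)),
$$

which is a contradiction. This argument also covers the edges of the continuous spectrum.

*Low frequencies.* Now let $|\tilde\lambda|\le a^2/4$ and assume only $h\le\ell_0$. Put $\tilde\lambda=\varepsilon z$, so that $\zeta=1-e^{-zT}$, and write

$$
\mathcal T=\Lambda-M+\mathcal B,\qquad \Lambda=\varepsilon(z+u\zeta),\qquad \mathcal B=\varepsilon h\sin\theta\,\zeta J-\mathcal N .
$$

Then $\|\mathcal B\|\le C\varepsilon^2(|z|+|K\zeta|)\le C'\varepsilon$.

Let $\Pi$ be the spectral projection of $M$ on its four small eigenvalues. On the range of $1-\Pi$ the operator $\Lambda-M$ has a uniformly bounded inverse. Hence $\mathcal T$ is invertible exactly when its Schur complement on the range of $\Pi$ is. This complement equals $\Lambda-M+\Pi\mathcal B\Pi+O(\|\mathcal B\|^2)$ and splits by parity into two $2\times2$ blocks.

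In each block choose a basis $v_0^\varepsilon,v_1^\varepsilon$, within $O(\varepsilon)$ of the one in the table, such that

$$
Mv_0^\varepsilon=0,\qquad Mv_1^\varepsilon=v_0^\varepsilon+\varepsilon q\,v_1^\varepsilon .
$$

Here $v_0^\varepsilon$ is the exact symmetry mode, $\psi'$ or $J\psi$. Let $v^{\dagger\varepsilon}=v^\dagger+O(\varepsilon)$ extract the coefficient of $v_1^\varepsilon$. The determinant of the block is

$$
\Lambda(\Lambda-\varepsilon q)+\langle v^{\dagger\varepsilon},\mathcal Bv_0^\varepsilon\rangle+O\big((|\Lambda|+\varepsilon)\|\mathcal B\|\big).\tag{10}
$$

*Drift mode.* Galilean invariance of the instantaneous problem gives $M(-J\xi\psi/2)=\psi'$ exactly, so $q=0$ in the odd block. From $\int Q'^2=2a^3/3$ and $\int Q^2Q'^2=4a^5/15$ we find

$$
\langle v^\dagger,Jv_0\rangle=\tfrac43a^2,\qquad
\big\langle v^\dagger,\,2(r_0+rJ)(Q,0)\,QQ'\big\rangle=\tfrac{16}{15}ra^4=\sigma+O(\varepsilon).
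$$

*Phase mode.* In the even block $\langle v^\dagger,Jv_0\rangle=-4a^2$. Also $\mathcal NJ\psi=0$ exactly, because $\psi\cdot J\psi=0$. To find $q$, differentiate (5) along the branch:

$$
M\partial_\ell\psi=\varepsilon\psi+(\partial_\ell a^2)J\psi .
$$

Let $c_1$ be the coefficient of $v_1^\varepsilon$ in $\Pi\partial_\ell\psi$. Applying $\Pi$ and comparing coefficients gives $c_1=\partial_\ell a^2+O(\varepsilon)$ and $qc_1=\langle v^{\dagger\varepsilon},\psi\rangle=4a^2+O(\varepsilon)$. Therefore $q=-\Gamma+O(\varepsilon)$.

*Characteristic equations.* Dividing (10) by $\varepsilon^2$, we obtain

$$
\begin{aligned}
D_o&=(z+u\zeta)^2-\sigma z+K\zeta+\mathcal E_o,\\
D_e&=(z+u\zeta)(z+u\zeta+\Gamma)-3K\zeta+\mathcal E_e,\\
|\mathcal E_{o,e}|&\le C\varepsilon(1+|z|)\,(|z|+|u\zeta|+|K\zeta|).
\end{aligned}\tag{11}
$$

Both functions are analytic, are real on the real axis, and vanish at $z=0$. For $\eta=0$ their other zeros are $\sigma+O(\varepsilon)$ and $-\Gamma+O(\varepsilon)$. So $\varepsilon^2\sigma$ is the intrinsic drift rate and $\varepsilon^2\Gamma$ is the amplitude relaxation rate.

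We remove the symmetry zeros by setting $w=uT$, $y=KT$, $g=g(zT)$ and

$$
\begin{aligned}
f_o(z)&=z(1+wg)^2-\sigma+yg,\\
f_e(z)&=z(1+wg)^2+\Gamma(1+wg)-3yg .
\end{aligned}\tag{12}
$$

These functions remain meaningful at $T=0$, and (11) gives

$$
D_{o,e}/z=f_{o,e}+O\big(\varepsilon(1+|z|)(1+|w|+|y|)\big).\tag{13}
$$

The conditions $f_o(0)=0$ and $f_e(0)=0$ are explicit forms of the drift and phase thresholds of Refs. [10,12].

*Large delays.* The next lemma excludes stabilization when $T$ is large.

**Lemma 2.** *Let $\sigma,K\ge0$, $\sigma+K>0$ and $u\in\mathbb R$. Along a sequence $T\to\infty$, let the analytic functions $D$ differ from $(z+u\zeta)^2-\sigma z+K\zeta$ by $o(1)$, uniformly on bounded subsets of $\operatorname{Re}z>0$. Then $D$ eventually has a zero with $\operatorname{Re}z>0$.*

*Proof.* If $2u<\sigma$, then $D\to(z+u)^2-\sigma z+K$ locally uniformly. The roots of this polynomial have the positive sum $\sigma-2u$, and Hurwitz's theorem applies.

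Let $2u\ge\sigma$ and consider the equation $(i\Omega+u\zeta)^2-i\sigma\Omega+K\zeta=0$ for $\zeta$. We show that for small $\Omega>0$ it has a root with $0<|1-\zeta|<1$. If $K=0$, then $u>0$ and $\zeta=(\sqrt{i\sigma\Omega}-i\Omega)/u$ is such a root. If $K>0$, expansion of the root that vanishes at $\Omega=0$ gives

$$
|1-\zeta|^2=1+\frac{\sigma^2K-2(K+u\sigma)^2}{K^3}\,\Omega^2+O(\Omega^4).
$$

The coefficient of $\Omega^2$ is negative, since $2(K+u\sigma)^2\ge2K^2+2K\sigma^2$.

Now choose $\Omega_T\to\Omega$ with $\Omega_TT\in2\pi\mathbb Z$. The functions $p\mapsto D(i\Omega_T+p/T)$ converge locally uniformly in $\operatorname{Re}p>0$ to a nonconstant function that vanishes at $p=-\log(1-\zeta)$. This point has positive real part, and Hurwitz's theorem applies again. ∎

We can now state the first main result.

**Theorem 1.** *For every $\nu>0$ there are $\varepsilon_0,T_*>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$ and all $\eta\ge0$, $\theta$ and $\tau>0$. If $h>\ell_0$, every CS is unstable. If $h\le\ell_0$ and $\ell\le\ell_F-\nu$, the CS of Sec. III is*

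*(a) unstable if $T>T_*$, or if $f_of_e$ has a zero with $\operatorname{Re}z\ge\nu$;*

*(b) stable if $h\le\ell_0-\nu$ and all zeros of $f_of_e$ have $\operatorname{Re}z\le-\nu$.*

*Proof.* The case $h>\ell_0$ was treated above. For $h\le\ell_0$ we have $K=O(1/\varepsilon)$, so both determinants are positive at $z=a^2/(4\varepsilon)$. Unless the CS is unstable, $D_{o,e}/z$ must therefore be nonnegative at $z=0$. By (13),

$$
y\ge\sigma-C\varepsilon(1+|w|+|y|),\qquad 3y\le\Gamma(1+w)+C\varepsilon(1+|w|+|y|).
$$

It follows that $|y|\le C(1+|w|)\le C(1+\ell_0T)$.

Suppose that such CSs exist along a sequence with $\varepsilon\to0$ and $T\to\infty$. Then $K=y/T$ is bounded and has nonnegative limit points, while $\sigma$ stays bounded away from zero. Lemma 2 gives an unstable zero of $D_o$, a contradiction.

Hence there is a $T_*$ such that the CS is unstable unless $T\le T_*$ and $(w,y)$ lies in a fixed compact set. The same argument without the error terms gives such bounds under the hypothesis of (b).

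On this compact parameter set, (11) and (12) confine the zeros of $D_{o,e}$ and $f_{o,e}$ with $\operatorname{Re}z\ge0$ to a fixed disk. In that disk $D_{o,e}/z-f_{o,e}=O(\varepsilon)$. Suppose that (a) or (b) fails along a sequence $\varepsilon\to0$, and pass to a subsequence on which the parameters of (12) converge.

In case (a), the limit of $f_of_e$ has a zero with $\operatorname{Re}z\ge\nu$. By Hurwitz's theorem $D_oD_e$ eventually has a zero with $\operatorname{Re}z>0$, so the CS is unstable.

In case (b), the limit has no zeros with $\operatorname{Re}z>-\nu$. Then $D_o$ and $D_e$ eventually have only the simple zero $z=0$ in the closed right half-plane. Together with the high- and intermediate-frequency estimates, this verifies the hypotheses of Lemma 1, so the CS is stable. Both cases contradict the choice of the sequence. ∎

## V. Stabilization of spontaneous motion

*Stability chart.* For $0\le X<2$, let $\chi\in(0,\pi]$ solve $\chi\cot(\chi/2)=X$, and set

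$$
Y_H(X)=\frac{\chi^2}{1-\cos\chi}=\frac{\chi^2+X^2}{2}.
$$

This function decreases from $\pi^2/2$ to $2$. We put $Y_H=2$ for $X\ge2$.

**Lemma 3.** *Let $X\ge0$ and $\Phi(p)=p-X+Yg(p)$. If $X<Y<Y_H(X)$, then $\Phi$ has no zeros with $\operatorname{Re}p\ge0$. If $Y<X$ or $Y>Y_H(X)$, it has a zero with $\operatorname{Re}p>0$.*

*Proof.* If $Y<X$, then $\Phi(0)<0$ and there is a positive zero. The same is true if $Y=X>2$, where $\Phi(0)=0$ and $\Phi'(0)<0$.

Zeros in the right half-plane satisfy $|p|\le X+|Y|$, so their number changes only through crossings of the imaginary axis. For $X>0$ and $Y=0$ there is one such zero. A crossing at $p=0$ occurs at $Y=X$, with $dp/dY=-1/(1-X/2)$. It removes one zero if $X<2$ and adds one if $X>2$.

A crossing at $p=i\chi\neq0$ requires $Y(1-\cos\chi)=\chi^2$ and $Y\sin\chi=X\chi$. Hence $2Y=\chi^2+X^2$ and $Y>X$. Implicit differentiation shows that $\operatorname{Re}(dp/dY)$ has the sign of $\chi^2(Y-X)$, so every such crossing adds zeros. For $X<2$ the first one occurs at $Y=Y_H(X)$. The cases $X=0$ and $X=2$ follow because the count is locally constant where no zero lies on the axis. ∎

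The stable domain is a curvilinear triangle with vertices $(0,0)$, $(2,2)$ and $(0,\pi^2/2)$. With $X=\sigma T$ and $Y=KT^2$ it is equivalently described by

$$
2K>\sigma^2,\qquad \frac\sigma K<T<\frac2\Omega\arctan\frac\Omega\sigma,\qquad \Omega=\sqrt{2K-\sigma^2}.\tag{14}
$$

*Generic feedback phase.* Let $|\sin\theta|\ge\nu$. Unless the CS is unstable, $y$ is bounded, and so $w=3\varepsilon\rho\,y\cot\theta/(4P)=O(\varepsilon)$. In the limit, (12) becomes

$$
f_o=z-\sigma+yg(zT),\qquad f_e=z+\Gamma-3yg(zT).
$$

Lemma 3 applies to $f_o$. For $0<3y<\Gamma$ the function $f_e$ has no zeros with $\operatorname{Re}z\ge0$, since $|z+\Gamma|>3y|g|$ there. For $3y>\Gamma$ it has a positive zero. Theorem 1 and continuity of the zeros give the following.

**Corollary 1.** *Let $|\sin\theta|\ge\nu$ and $h\le\ell_0-\nu$. For small $\varepsilon$, the CS is stable if*

$$
\sigma<KT<\min\Big\{\frac{Y_H(\sigma T)}{T},\ \frac\Gamma3\Big\}\tag{15}
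$$

*holds with a fixed margin. It is unstable if either inequality is violated by a fixed margin.*

The three boundaries in (15) are the drift threshold, the onset of wiggling at frequency $\varepsilon^2\Omega$, and the phase bifurcation. For fixed $T>0$ and $\sin\theta>0$, the window is nonempty exactly when $\sigma T<2$ and $3\sigma<\Gamma$. Within it $\eta=O(\varepsilon^3)$, so $\sigma$ and $\Gamma$ take their free-running values. In terms of the material parameters, $3\sigma<\Gamma$ reads

$$
\gamma(1+\gamma)(\alpha-\beta)\Big(\frac\beta{b_2}-\frac\alpha{b_1}\Big)<\frac{8R}{3(1+R)} .\tag{16}
$$

The factor three arises because the same feedback that damps the velocity at rate $y$ reduces the amplitude damping by $3y$.

At $KT=\sigma$, the real drift eigenvalue itself passes through the origin. This does not conflict with the odd-number limitation of delayed feedback control, which need not apply in the presence of a neutral mode [24].

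*Nearly in-phase feedback.* The restriction (16) can be removed. In-phase feedback slows the field by the factor $1+w$ without slowing the carriers, and so weakens the effect of their lag.

**Corollary 2.** *Fix any $\kappa>0$ and $\ell\in(0,\ell_F)$, and consider the drift-unstable CS of the free-running laser at $\mu=\mu_{\rm th}-\varepsilon^2\ell$. Choose $w>0$ and $y$ such that*

$$
\sigma<y<\tfrac13\Gamma(1+w),
$$

*and then a sufficiently small $T>0$. Apply feedback with*

$$
\tau=\frac{T}{\varepsilon^2},\qquad \eta\cos\theta=\varepsilon^2\frac wT,\qquad \eta\sin\theta=\varepsilon^3\frac{3\rho y}{4PT},
$$

*and lower the pump by $\eta\cos\theta$. For small $\varepsilon$ the resulting CS is stable, and it has the same leading-order profile as the original one.*

*Proof.* The new pump corresponds to $\ell_0=\ell+w/T$, so $\ell$, $P$, $\sigma$ and $\Gamma$ are unchanged. Moreover, $\ell_0-h=\ell+O(\varepsilon^2)$.

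For $\operatorname{Re}p\ge0$ and $p\ne0$ we have $|p+w|>w\ge|we^{-p}|$. Hence $1+wg(p)$ does not vanish in the closed right half-plane. It tends to $1$ at infinity, so it is bounded away from zero there.

By (12), any zeros of $f_of_e$ with $\operatorname{Re}z\ge0$ are therefore bounded uniformly in $T$. As $T\to0$ they could only accumulate at

$$
\frac{\sigma-y}{(1+w)^2}\qquad\text{or}\qquad\frac{3y-\Gamma(1+w)}{(1+w)^2},
$$

and both numbers are negative. So there are no such zeros for small $T$. For fixed $T$, only finitely many zeros have $\operatorname{Re}z\ge-1$, and Theorem 1(b) applies. ∎

## VI. Stabilization near a drift bifurcation in one and two dimensions

We now drop the scaling (4), allow $m=1,2$ and any fixed $d\ge0$, and use unscaled quantities. Suppose that at some parameter point the feedback-free laser has a radially symmetric CS $U_*$ whose linearization $L_*$ has two properties.

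1. The resolvent of $L_*$ is bounded on $\{\operatorname{Re}\lambda\ge0,\ |\lambda|\ge c\}$ for every $c>0$.
2. Zero is an isolated eigenvalue of algebraic multiplicity $2m+1$. Its generalized eigenspace is spanned by the phase mode, the translation modes $\partial_jU_*$, and vectors $V_j$ with $L_*V_j=\partial_jU_*$.

These properties describe a nondegenerate drift bifurcation of an otherwise stable CS. The point $\mathrm D_2$ of Ref. [12] is a numerically observed example.

Choose $V_1$ and the left null vector $V^\dagger$ with the symmetry of $\partial_1U_*$, normalized by $\langle V^\dagger,V_1\rangle=1$. Define

$$
c(\theta)=\langle V^\dagger,B\,\partial_1U_*\rangle=p_1\cos\theta+p_2\sin\theta,\qquad K=\eta\,c(\theta).
$$

Let $\delta$ be the sum of $\eta$ and the distance of the laser parameters from the bifurcation point. Zero is a simple eigenvalue on radial functions, so the implicit function theorem continues the CS smoothly to small $\delta$. Let $\sigma=O(\delta)$ be the drift eigenvalue of its parent, and put

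$$
X=\sigma\tau,\qquad Y=K\tau^2 .
$$

**Theorem 2.** *For every $\nu\in(0,1)$ there is a $\delta_0>0$ such that the following holds for $\delta<\delta_0$, $\sigma>0$, $|c(\theta)|\ge\nu$ and all $\tau>0$. The CS is stable if*

$$
(1+\nu)X\le Y\le Y_H(X)-\nu .
$$

*It is unstable if $Y\le(1-\nu)X$ or $Y\ge Y_H(X)+\nu$.*

*Proof.* For $\operatorname{Re}\lambda\ge0$, the operator $\Delta(\lambda)$ differs from $\lambda-L_*$ by $O(\delta)$, uniformly in $\tau$. By property 1 it is boundedly invertible outside a small fixed disk $|\lambda|<c_0$.

Inside the disk we take the Schur complement on the $2m+1$ critical modes of $L$. By symmetry it consists of a scalar phase block and $m$ identical $2\times2$ drift blocks. In a basis $\partial_1U,V$ with $LV=\partial_1U+\sigma V$, the computation leading to (10) gives

$$
D_{\rm ph}=\lambda+O(\eta|\zeta|),\qquad D_{\rm dr}=\lambda(\lambda-\sigma)+K\zeta\,[1+O(|\lambda|+\delta)].
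$$

Thus $D_{\rm dr}(c_0)>0$, and the zeros of $D_{\rm dr}$ with $\operatorname{Re}\lambda\ge0$ are $O(\sqrt\delta)$. With $p=\lambda\tau$,

$$
\tau D_{\rm dr}/\lambda=p-X+Yg(p)\,[1+O(|\lambda|+\delta)].\tag{17}
$$

We argue along sequences $\delta\to0$, passing to subsequences as needed.

In the region claimed to be stable, $0<Y\le\pi^2/2$. Hence $\eta\tau=\sqrt{\eta Y/c(\theta)}\to0$, and $D_{\rm ph}/\lambda=1+O(\eta\tau)$ does not vanish. A zero of (17) with $\operatorname{Re}p\ge0$ satisfies $|p|\le X+2Y$. If $Y$ has a positive limit, such zeros accumulate at a zero of $\Phi$, contradicting Lemma 3. If $Y\to0$, then $p\to0$ and $\operatorname{Re}p=X-Y(1+o(1))<0$, again a contradiction. Lemma 1 now gives stability.

If $Y\le(1-\nu)X$, then (17) is negative at $\lambda=0$ and positive at $\lambda=c_0$, so there is an unstable real eigenvalue.

It remains to treat $Y>(1-\nu)X$ with $Y\ge Y_H(X)+\nu$. If $Y$ stays bounded, then $\tau=\sqrt{Y/K}\to\infty$. So (17) converges to $\Phi$ on bounded subsets of $\operatorname{Re}p\ge0$, and Lemma 3 and Hurwitz's theorem give instability. If $Y\to\infty$, set $\lambda=\varrho z$ with $\varrho=\max(\sigma,\sqrt K)$. The rescaled delay $\varrho\tau\ge\sqrt Y$ diverges, and Lemma 2 with $u=0$ applies to $D_{\rm dr}/\varrho^2$. ∎

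The stabilization domain is therefore given by (14), with $\tau$ in place of $T$, in both dimensions. For phases away from the zeros of $c(\theta)$, the asymptotically sharp limits are

$$
\tau_{\max}=\frac2\sigma,\qquad \eta_{\min}=\frac{\sigma^2}{2c(\theta)}\quad\text{for }c(\theta)>0 .
$$

Phases with $c(\theta)<0$ do not stabilize. The wiggling threshold $K=Y_H(\sigma\tau)/\tau^2$ decreases with the delay. This agrees qualitatively with Ref. [12], where the stable regions shrink and the wiggling regions move to weaker feedback as $\tau$ grows.

## VII. Conclusion

We have derived necessary and sufficient conditions, up to arbitrarily thin margins, for delayed feedback to stabilize a self-mobile CS in a laser with a saturable absorber. Near the onset of bistability, the stability problem reduces to the two explicit functions (12) for all feedback parameters. At a generic phase this yields the window (15) and the material criterion (16). Nearly in-phase feedback with pump compensation stabilizes the CS for any carrier lifetimes. Near a drift bifurcation of arbitrary amplitude, the stable domain is the same curvilinear triangle in one and two dimensions.

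The results are asymptotic, and we have not estimated $\varepsilon_0$ or $\delta_0$. Theorem 1 requires $\alpha>\beta$. The case $\alpha=\beta=0$ simulated in Ref. [12] is covered only by Theorem 2, whose two spectral hypotheses rest on numerical evidence there. The stability we prove is local, so the capture of fast CSs remains open.
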